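# Propagation and breakdown of chaos in plastic neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of $N$ noisy nonlinear neurons, spread in space and coupled with delays, whose synapses learn slowly from the correlations between the cells they connect. These correlations are of order $1/N$ and vanish in the mean-field limit. We identify the limit of the network on the long time scale on which they act. Each pair of reciprocal synapses converges to a diffusion of McKean–Vlasov type, whose drift is given by the linear response of the whole neural field. The coupling need not be weak: the convergence holds until the field loses linear stability. For Hebb's rule in a firing-rate network we follow the system through the loss of stability. Chaos propagates before an explicit learning time and fails after it, as Touboul predicted could happen.

## Introduction

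The strength of a synapse drifts, over times much longer than those of the electrical activity, in a direction set by the correlations between the two cells it connects. Hebb's rule and spike-timing-dependent plasticity (STDP) are the standard descriptions of this process [15]. The correlations involved can be very small, since neighboring cortical neurons often fire almost independently [8].

Mean-field theory accounts for this independence. Touboul [22] proved propagation of chaos for spatially extended networks with delays and fixed weights. He closed that article with the problem of slow, correlation-driven plasticity, and predicted that it could break the propagation of chaos and produce weakly correlated states. The difficulty is that the mean-field limit discards the quantity from which synapses learn. Pair correlations are of order $1/N$, so at learning rate $\varepsilon$ they need a time $N/\varepsilon$ to act. They must be followed over that time, in a network that they keep modifying.

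Computational neuroscience has a formal theory for this situation. One freezes the weights, approximates the covariances by linear response [23], and integrates them against the learning window [3, 15, 17, 18]. The fluctuations of single synapses have also been computed [21]. The drift of our limit equation is the large-network form of this recipe, and the recipe is due to these authors.

Mathematical results are of three kinds. Averaging principles treat slow learning in systems of fixed size [11, 13, 20]. Mean-field limits with evolving connections treat bounded time intervals, on which pair correlations have no effect [2, 4, 12, 14, 24]. Long-time results near stable equilibria concern fixed weights [1, 5, 6]. To our knowledge, none of them reaches the regime in which a large network learns from its own correlations.

We prove two results in that regime.

1. For general nonlinear neurons and pair-based rules, the network at times $Ns/\varepsilon$ converges to a closed *learning equation*, as long as the field stays linearly stable (Theorem 5). The theorem gives the connectivity kernel, the law of individual synapses, and the pair correlations at order $1/N$.
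2. For Hebb's rule in a firing-rate network, stability is lost at an explicit time $s^*$. Before $s^*$ the neurons are asymptotically independent, with covariances of order $N^{-1}(s^*-s)^{-1/2}$ near $s^*$. After $s^*$ their limit law is a nontrivial mixture, so chaos is not propagated (Theorem 9).

Section 1 describes the network and the learning equation, and Section 2 shows that this equation is well posed. Section 3 proves the limit theorem. Section 4 applies it to STDP and proves the breakdown of chaos. Section 5 discusses the results, and the Appendix contains estimates on a single neuron.

## 1. Mathematical setting

Let $\Gamma$ be a compact metric space and $\lambda$ a probability measure with full support. The neurons have independent locations $r_i$ with law $\lambda$, and we write $\tau_{ij}=\tau(r_i,r_j)$ for the delays. Their states $X^i\in\mathbb R^d$ satisfy, for $t\ge0$,
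$$dX^i_t=\big(f(X^i_t)+H^i_t\,\mathbf e\big)dt+\sigma\,dW^i_t,\qquad H^i_t=I(r_i)+\frac1N\sum_{j\ne i}J_{ij}(t)\,S(X^j_{t-\tau_{ij}}).\tag{1}$$
The $W^i$ are independent Brownian motions, $\mathbf e\in\mathbb R^d$ is the direction of the voltage, and $S$ is the output of a neuron. The weights are $J_{ii}=0$ and $J_{ij}=\Phi(r_i,r_j,K_{ij})$, where
$$\dot K_{ij}=\varepsilon F_{ij}(t)+\frac\varepsilon N\beta(r_i,r_j,K_{ij}),\qquad F_{ij}(t)=\int S(X^i_{t-a})\,S(X^j_{t-b})\,\mu(da,db).\tag{2}$$
The function $\Phi$ encodes the sign and saturation of a synapse, and $\beta$ is a slow decay or homeostatic term. Hebb's rule is $\mu=\delta_{(0,0)}$. STDP corresponds to measures carried by the two axes. The *learning window* $L$ is the image of $\mu$ under $(a,b)\mapsto b-a$.

We make the following assumptions.

**(H1)** $\sigma>0$. The functions $f$ and $S$ are smooth, with bounded derivatives of every order $\ge1$, and $S$ is bounded and nonconstant. For some $\kappa_0>0$, $(f(x)-f(y))\cdot(x-y)\le-\kappa_0|x-y|^2$ when $|x-y|$ is large.

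**(H2)** $I$, $\tau\ge0$, $\Phi$ and $\beta$ are bounded and continuous. $\Phi$ and $\beta$ are uniformly Lipschitz in their last argument. The measure $\mu$ is finite and signed, with compact support in $[0,\infty)^2$.

**(H3)** Either $\mu$ has total mass zero, or the network is *odd*: $f$ and $S$ are odd, $I=0$, and the initial input $h_0$ below is zero.

**(H4)** $N\varepsilon\to\eta\in[0,\infty)$, and $1/\varepsilon$ is at most polynomial in $N$.

Assumption (H1) allows arbitrary smooth dynamics on a bounded region. Assumption (H3) says that the rule is driven by correlations: $F_{ij}$ has mean zero for independent stationary neurons. To understand (H4), note that in a time $t$ correlations move a weight by about $\varepsilon t/N$, and noise moves it by about $\varepsilon\sqrt t$. Correlations are therefore visible, before noise has moved the weight by more than $O(1)$, when $\varepsilon=O(1/N)$.

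**Notation.** Kernels on a probability space act by integration and are multiplied as operators. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and supremum norms of functions and kernels, and $\|\cdot\|_{\rm op}$ for the operator norm on $L^2$. Vectors and matrices are functions and kernels on $\{1,\dots,N\}$ with the uniform measure, so $(Jx)_i=N^{-1}\sum_jJ_{ij}x_j$. Functions on $\Gamma$ are identified with their values at the $r_i$. The unnormalized Euclidean and Frobenius norms are denoted $|\cdot|$. Positive constants $C,c,\kappa$ may change from line to line.

**Linear response.** Let $P^h_v$ and $\pi_h$ be the semigroup and invariant law of an isolated neuron with constant input $H=h$. Its mean output, response function and autocovariance are
$$m(h)=\pi_h(S),\qquad R_h(v)=\pi_h(\mathbf e\cdot\nabla P_v^hS)\,1_{v\ge0},\qquad c_h(v)=\pi_h\big(S\,P^h_{|v|}S\big)-m(h)^2 .$$
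A *state* is a pair $(w,h)$, consisting of a bounded kernel and a function, such that $h=I+w\,m(h)$. Set
$$\mathcal K_v(r,r')=R_{h(r)}\big(v-\tau(r,r')\big)\,w(r,r'),\qquad \mathcal G=\mathcal K+\mathcal K*\mathcal G,$$
where $*$ combines convolution in time with the operator product. Let $\hat{\mathcal K}$ be the Laplace transform of $\mathcal K$. The state is *stable* if
$$\Lambda(w,h):=\sup_{\operatorname{Re}z\ge0}\big\|(1-\hat{\mathcal K}(z))^{-1}\big\|_{\rm op}<\infty .$$
This is the usual condition that the dispersion relation have no root with nonnegative real part (compare [5, 22]). For a stable state, put
$$\begin{aligned}\mathcal C_v(r,r')={}&\int\mathcal G_a(r,r')\,c_{h(r')}(v-a)\,da+\int\mathcal G_b(r',r)\,c_{h(r)}(v+b)\,db\\&+\iiint\mathcal G_a(r,r'')\,\mathcal G_b(r',r'')\,c_{h(r'')}(v-a+b)\,da\,db\,\lambda(dr'').\end{aligned}\tag{3}$$
The three terms count paths from $r'$ to $r$, paths from $r$ to $r'$, and common sources.

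Two given neurons are joined by weights $j,j'$ that may differ from $w(r,r')$ and $w(r',r)$. We therefore define
$$\begin{aligned}g_v(r,r')&=\int R_{h(r)}(a-\tau(r,r'))\,c_{h(r')}(v-a)\,da,\\ \mathcal C_v(r,r';j,j')&=\mathcal C_v(r,r')+\big(j-w(r,r')\big)g_v(r,r')+\big(j'-w(r',r)\big)g_{-v}(r',r),\\ D(r,r';j,j')&=\int\mathcal C_v(r,r';j,j')\,L(dv),\\ \Sigma_\pm(h,h')&=\iint\big[(c_h*c_{h'})(v-v')\pm(c_h*c_{h'})(v+v')\big]L(dv)L(dv').\end{aligned}$$

**(H5)** A continuous function $k_0$ on $\Gamma^2$ is given. With $w_0(r,r')=\Phi(r,r',k_0(r,r'))$, there is a continuous stable state $(w_0,h_0)$. We set $K_{ij}(0)=k_0(r_i,r_j)$. For $t<0$ the neurons are, given the locations, independent and stationary with inputs $H^i=h_0(r_i)$.

The system (1)–(2) is a delay equation with Lipschitz coefficients, so it has a unique strong solution. We denote by $(\mathcal F_t)$ its filtration, which includes the locations.

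**The learning equation.** Its unknown is a continuous path $(w_s,h_s)$ of continuous stable states, starting from $(w_0,h_0)$. Write $D_s$ and $\mathcal C_{s,v}$ for the corresponding functions. For each $(r,r')$, start $(\bar K,\bar K')$ from $(k_0(r,r'),k_0(r',r))$, and put $\bar J=\Phi(r,r',\bar K)$ and $\bar J'=\Phi(r',r,\bar K')$. The equation is
$$\begin{aligned}d\bar K_s&=\big[D_s(r,r';\bar J_s,\bar J'_s)+\beta(r,r',\bar K_s)\big]ds+\sqrt{\eta/2}\,\big(\sqrt{\Sigma_+}\,dB^+_s+\sqrt{\Sigma_-}\,dB^-_s\big),\\ d\bar K'_s&=\big[D_s(r',r;\bar J'_s,\bar J_s)+\beta(r',r,\bar K'_s)\big]ds+\sqrt{\eta/2}\,\big(\sqrt{\Sigma_+}\,dB^+_s-\sqrt{\Sigma_-}\,dB^-_s\big),\\ w_s(r,r')&=\mathbb E\,\bar J_s .\end{aligned}\tag{4}$$
Here $B^\pm$ are independent Brownian motions, and $\Sigma_\pm$ is evaluated at $(h_s(r),h_s(r'))$. Treating the neurons as independent would replace $D_s$ by zero.

## 2. Analysis of the learning equation

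The following lemma is proved in the Appendix.

**Lemma 1.** *The following hold for $v\ge0$, uniformly in $h$.*

*(a) $\|\nabla P_v^h\phi\|_\infty\le Ce^{-\kappa v}\|\nabla\phi\|_\infty$ and $\|\nabla^2P_v^hS\|_\infty\le Ce^{-\kappa v}$. For $h$ in a bounded set, $P^h_v(x,\cdot)$ is within $C(1+|x|)e^{-\kappa v}$ of $\pi_h$, both in total variation and in the Wasserstein distance $W_1$.*

*(b) $R_h(v)$, $c_h(v)$ and their Lipschitz constants in $h$ are at most $Ce^{-\kappa v}$ in absolute value. Moreover $m'(h)=\int R_h$, and*
$$c_h(v)=\sigma^2\int_0^\infty\pi_h\big(\nabla P_a^hS\cdot\nabla P^h_{a+v}S\big)\,da.\tag{5}$$

*(c) Each of $\Sigma_+$ and $\Sigma_-$ is Lipschitz, and is either identically zero or everywhere positive.*

The next lemma holds on any probability space, for kernels bounded by $\|\Phi\|_\infty$. Its constants depend only on the model and on $\Lambda_0$. For a family of kernels we write $[\![\mathcal A]\!]=\int_0^\infty\|\mathcal A_v\|\,dv$, with a subscript indicating the norm.

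**Lemma 2.** *Let $\|\cdot\|$ be either $\|\cdot\|_2$ or $\|\cdot\|_\infty$.*

*(a) If $\Lambda(w,h)\le\Lambda_0$, then $\|\mathcal G_v\|_\infty\le Ce^{-\kappa v}$.*

*(b) For two such states, $\|\mathcal C_v-\mathcal C'_v\|\le C(\|w-w'\|+\|h-h'\|)$.*

*(c) Let $w,h$ satisfy $\|(1-m'(h)w)^{-1}\|_{\rm op}\le\Lambda_0$. There are $\rho_0,\rho_1>0$ with the following property. If $\|w'-w\|_{\rm op}+\|h-I-wm(h)\|_2\le\rho_0$, then there is a unique state $(w',h')$ with $\|h'-h\|_2\le\rho_1$. For every $g$ in this ball,*
$$\|h'-g\|\le C\|g-I-w'm(g)\| .$$
*In particular, $h'$ is a Lipschitz function of $w'$.*

*Proof.* (a) Since $\|\mathcal K_v\|_\infty\le Ce^{-\kappa v}$, the transform $\hat{\mathcal K}$ is Lipschitz on $\operatorname{Re}z\ge-\kappa/2$. Hence $(1-\hat{\mathcal K})^{-1}$ stays bounded on a half-plane $\operatorname{Re}z\ge-2\kappa'$ with $\kappa'>0$. There, $\hat{\mathcal G}=(1-\hat{\mathcal K})^{-1}\hat{\mathcal K}$ belongs to the Hardy space of functions with values in Hilbert–Schmidt kernels. The Paley–Wiener theorem gives $\int e^{4\kappa'v}\|\mathcal G_v\|_2^2\,dv\le C$. The uniform bound then follows from
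$$\mathcal G=\mathcal K+\mathcal K*\mathcal K+\mathcal K*\mathcal G*\mathcal K.\tag{6}$$

(b) Lemma 1 gives $[\![\mathcal K-\mathcal K']\!]\le C(\|w-w'\|+\|h-h'\|)$. Insert the resolvent identity $\mathcal G-\mathcal G'=(\delta_0+\mathcal G)*(\mathcal K-\mathcal K')*(\delta_0+\mathcal G')$ in (3).

(c) The operator $V=(1-wm'(h))^{-1}=1+w(1-m'(h)w)^{-1}m'(h)$ is bounded. Put $\Theta(g)=g-I-w'm(g)$. The map $g\mapsto g-V\Theta(g)$ has derivative $V(w'm'(g)-wm'(h))$. Since $w'$ is bounded and $m'$ is Lipschitz, this derivative has operator norm at most $C(\|w'-w\|_{\rm op}+\|g-h\|_2)$. For suitable $\rho_0,\rho_1$ the map is thus a $\frac12$-contraction of the ball. This proves the statements in $L^2$. The uniform bound follows from $g-h'=\Theta(g)+w'(m(g)-m(h'))$. ∎

**Theorem 3.** *Equation (4) has a unique maximal solution, defined on an interval $[0,s^*)$ with $s^*>0$. If $s^*<\infty$, then $\Lambda(w_s,h_s)\to\infty$ as $s\uparrow s^*$.*

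*Proof.* We have $\hat{\mathcal K}(0)=m'(h)w$, so Lemma 2(c) applies at any stable state. In a uniform neighborhood of that state, of radius depending only on $\Lambda$, the input $h$ is a Lipschitz function of $w$, and stability persists by a Neumann series. By Lemmas 1 and 2, $D$ and $\sqrt{\Sigma_\pm}$ are also Lipschitz functions of $w$. They are continuous in $(r,r')$, because $(r,r')\mapsto\mathcal K_\cdot(r,r')\in L^1(\mathbb R_+)$ is continuous and (6) passes this property to $\mathcal G$.

Given a path $w$ in this neighborhood, solve the first two lines of (4) and return $\mathbb E\bar J$. On an interval of length $s\le1$, this map moves the initial kernel by at most $C\sqrt s$ and has Lipschitz constant $C\sqrt s$ in the uniform norm. It therefore has a unique fixed point for a time depending only on $\Lambda$. Restarting from the current laws of $(\bar K,\bar K')$ proves the theorem. ∎

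We now compare finite networks with this solution. Individual weights fluctuate at order one, so the comparison is made in operator norm. Fix $s_1<s^*$ and put $T=(\log N)^2$. Let $\mathcal U_s$ be the set of matrices $J$ with zero diagonal, entries bounded by $\|\Phi\|_\infty$, and $\|J-w_s\|_{\rm op}\le2\rho$.

**Lemma 4.** *There are $\rho>0$ and a function $\varpi$ with $\varpi(0+)=0$ such that the following holds for almost every sequence of locations and large $N$, uniformly in $s\le s_1$. Each $J\in\mathcal U_s$ has a state $(J,h[J])$, unique near $h_s$, with $\Lambda\le C$. Let $\mathcal C_v[J]$ be the associated matrix (3). Then:*

*(a) $h[J]$ and $\mathcal C_v[J]$ are Lipschitz on $\mathcal U_s$, for $\|\cdot\|_2$ and for $\|\cdot\|_\infty$.*

*(b) $\|h[J]-h_s\|_2+\big\|\mathcal C_v[J]-\big(\mathcal C_{s,v}(r_i,r_j;J_{ij},J_{ji})\big)_{ij}\big\|_2\le\varpi(\|J-w_s\|_{\rm op})+o(1)$.*

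*(c) $\|h_0-I-J(0)m(h_0)\|_\infty+\|h[J(0)]-h_0\|_\infty\le CTN^{-1/2}$.*

*Proof.* The empirical measure of the locations converges to $\lambda$. The functions $\mathcal K_s,\mathcal G_s$ associated with $(w_s,h_s)$ decay exponentially in time and are uniformly continuous in $(s,r,r')$ with values in $L^1(\mathbb R_+)$. So Riemann sums converge uniformly. After sampling, $h_s$ solves the state equation up to $o(1)$, and $[\![\mathcal G_s-\mathcal K_s-\mathcal K_s*\mathcal G_s]\!]_2=o(1)$. In particular $1-m'(h_s)w_s$ has a bounded inverse. Lemma 2(c) gives $h[J]$, with $\|h[J]-h_s\|_2\le C\|J-w_s\|_{\rm op}+o(1)$.

Up to an error $C\|h[J]-h_s\|_2$, the difference $\mathcal K[J]-\mathcal K_s$ is the entrywise product of $J-w_s$ with $R_{h_s(r_i)}(v-\tau_{ij})$. Partition $\Gamma$ into $q$ small sets, and replace the locations in the second factor by representatives. The error in $[\![\cdot]\!]_2$ vanishes with the mesh. What remains has $[\![\cdot]\!]_{\rm op}\le Cq^2\|J-w_s\|_{\rm op}$. Hence, for a suitable $\varpi$,
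$$[\![\mathcal K[J]-\mathcal K_s]\!]_{\rm op}\le\varpi(\|J-w_s\|_{\rm op})+o(1).$$
For small $\rho$, the product $(1-\hat{\mathcal K}[J])(1+\hat{\mathcal G}_s)$ is then within $\frac12$ of the identity. This proves stability, and (a) follows from Lemma 2.

The identity $\mathcal G[J]-\mathcal G_s=(\delta_0+\mathcal G[J])*(\mathcal K[J]+\mathcal K[J]*\mathcal G_s-\mathcal G_s)$ gives the same kind of bound for $[\![\mathcal G[J]-\mathcal G_s]\!]_{\rm op}$. Substitute $\mathcal G=\mathcal K+\mathcal K*\mathcal G$ in the first two terms of (3). The terms containing $\mathcal K$ alone are $J_{ij}g_v+J_{ji}g_{-v}$. Every other term contains a product of two kernels. Since $\|\mathcal A\mathcal B\|_2$ is bounded by both $\|\mathcal A\|_{\rm op}\|\mathcal B\|_2$ and $\|\mathcal A\|_2\|\mathcal B\|_{\rm op}$, closeness of the factors in operator norm gives closeness of the products in $\|\cdot\|_2$. This proves (b).

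Part (c) follows from Hoeffding's inequality, the Borel–Cantelli lemma and Lemma 2(c). ∎

By local uniqueness, $h[J]$ does not change when $s$ is slightly varied. In an odd network, $h[J]=h_s=0$.

## 3. Limit in law and propagation of chaos

Write $t(s)=Ns/\varepsilon$, and let $s(t)$ be the inverse function.

**Theorem 5.** *Assume (H1)–(H5). Fix $s_1<s^*$ and $n\ge2$.*

*(i) $\sup_{s\le s_1}\|J(t(s))-w_s\|_{\rm op}\to0$ in probability. If $\eta=0$, then $K(t(s))$ also converges in $\|\cdot\|_2$ to the deterministic solution of (4).*

*(ii) Jointly with the locations, the processes $(K_{ij},K_{ji})(t(\cdot))$, $i<j\le n$, converge in law in $C([0,s_1])$ to solutions of (4) at $(r_i,r_j)$. These solutions are independent given the locations.*

*(iii) Let $t=t(s)$ with $0<s\le s_1$. Jointly with the locations, $X^1_t,\dots,X^n_t$ converge in law to conditionally independent variables with laws $\pi_{h_s(r_i)}$. For each $v\ge0$, in probability,*
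$$N\operatorname{Cov}\big(S(X^1_t),S(X^2_{t-v})\,\big|\,\mathcal F_{t-4T}\big)-\mathcal C_{s,v}\big(r_1,r_2;J_{12}(t),J_{21}(t)\big)\longrightarrow0 .$$

We condition on the locations, except when we use exchangeability. Put
$$\alpha=N^{-0.49},\qquad\vartheta=N^{0.05},\qquad\ell=N^{0.1}.$$
A quantity is *negligible* if it is $O(N^{-q})$ for every $q$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. The time horizon and the moments of all our variables are polynomial in $N$. Such exceptional events can therefore be ignored in expectations, conditional expectations and time integrals.

The inputs are bounded and $f$ is dissipative, so $X^i_t$ has bounded moments of all orders. Thus, w.o.p., $|X^i_t|\le N$ and $|X^i_t-X^i_{t'}|\le N^{-2/3}$ for all $i$ and all $|t-t'|\le N^{-2}$ in the horizon.

Let $\zeta$ be the first time at which $\|J(t)-w_{s(t)}\|_{\rm op}\ge\rho$, or $t(s_1)$ if that is smaller. Set $J(t)=J(0)$ for $t<0$. The entries of $J$ move at speed $O(\varepsilon)$. So Lemma 4, applied with a slightly larger $s_1$, is available up to time $\zeta+N^{1/2}$. On this range $\bar h(t):=h[J(t)]$ is $C\varepsilon$-Lipschitz in the supremum norm.

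### 3.1. The network on a short window

Let $\theta$ be the first $t\ge0$ with $\|H_t-\bar h(t)\|_\infty\ge\alpha$, or $\zeta+N^{1/2}$ if that is smaller. Fix a deterministic $t_0\ge-4T$, condition on $\mathcal F_{t_0}$, and freeze $J=J(t_0)$ and $\bar h=\bar h(t_0)$. The estimates (7)–(13) concern the window $[t_0,t_0+4T]$, on the event $\{t_0+4T\le\theta\}$.

Put $u=H-\bar h$, so that $\|u\|_\infty\le2\alpha$, and put $\xi^i_t=S(X^i_t)-m(\bar h_i)$. The state equation gives
$$u^i_v=\frac1N\sum_jJ_{ij}\,\xi^j_{v-\tau_{ij}}+O(z).\tag{7}$$
Here $z=\varepsilon T$ if $t_0\ge0$. If $t_0<0$, then (7) holds w.o.p. with $z=TN^{-1/2}$, by Lemma 4(c) and Hoeffding's inequality on a time grid.

Let $P^i$ be the semigroup with input $\bar h_i$. Itô's formula for $v\mapsto P^i_{t-v}\phi(X^i_v)$ reads
$$\phi(X^i_t)=P^i_{t-t_0}\phi(X^i_{t_0})+\int_{t_0}^t\nabla P^i_{t-v}\phi(X^i_v)\cdot\big(u^i_v\,\mathbf e\,dv+\sigma\,dW^i_v\big).\tag{8}$$
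Define the centered functions $\varrho^i_a=\mathbf e\cdot\nabla P^i_aS-R_{\bar h_i}(a)$, and
$$M^i_t=\sigma\int_{t_0}^t\nabla P^i_{t-v}S(X^i_v)\cdot dW^i_v,\qquad A^i_t=\frac1N\sum_jJ_{ij}\int_{t_0+T}^t\varrho^i_{t-v}(X^i_v)\,\xi^j_{v-\tau_{ij}}\,dv .$$
Take $\phi=S$ in (8) and use (7) and Lemma 1. For $t\ge t_0+2T$ we get
$$\xi_t=M_t+A_t+(\mathcal K*\xi)_t+O\big(z+e^{-\kappa(t-t_0-2T)}\big),$$
where $\mathcal K=\mathcal K[J]$ and convolutions start at $t_0+2T$. Solving this Volterra equation with Lemma 2(a) gives, for $t\ge t_0+3T$,
$$\xi_t=Y_t+A_t+(\mathcal G*A)_t+O(z),\qquad Y:=M+\mathcal G*M.\tag{9}$$
All errors are in the supremum norm.

Let a vector $a$, a matrix $\mathsf B$ with zero diagonal, and times $t,t',t_i\in[t_0+2T,t_0+4T]$ be $\mathcal F_{t_0}$-measurable. Write $\mathsf B(x,x')=\sum_{i,j}\mathsf B_{ij}x_ix'_j$. We claim that, w.o.p.,
$$\Big|\sum_ia_iM^i_{t_i}\Big|\le T|a|,\qquad\|(\mathcal G*M)_t\|_\infty\le TN^{-1/2},\tag{10}$$
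$$|a\cdot\xi_t|\le\vartheta|a|,\qquad\Big|\sum_ia_iA^i_{t_i}\Big|\le\frac{\vartheta|a|}{\sqrt N},\qquad\|(\mathcal G*A)_t\|_\infty\le\frac\vartheta N,\tag{11}$$
$$|\mathsf B(A_t,\xi_{t'})|\le\frac{\vartheta|\mathsf B|}{\sqrt N}.\tag{12}$$

The quantities in (10) are stochastic integrals with quadratic variations at most $C|a|^2$ and $C/N$. This proves (10).

For (11) and (12), switch off the drift $u$ after $\theta$, which changes nothing before $\theta$. Let $\mathbb Q$ be the Girsanov measure that removes $u$ on the window. Under $\mathbb Q$ the neurons are independent, given $\mathcal F_{t_0}$. By Lemma 1(a), $\xi^i_v$ and $\varrho^i_a(X^i_v)$ have negligible means for $v\ge t_0+T/2$, so we may treat them as centered. Cauchy–Schwarz gives, for any event $\mathcal E$,
$$\mathbb P(\mathcal E)\le\mathbb Q(\mathcal E)^{1/2}\exp(CN\alpha^2T).\tag{13}$$

Consider a sum $G=\sum_Ug_U$ over sets $U$ of at most three indices. Suppose that $g_U$ depends only on the paths $(X^i)_{i\in U}$ and is centered in each of them. Then, for $p\ge2$,
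$$\|G\|_{L^p(\mathbb Q)}\le p^{3/2}\,\mathsf n(G),\qquad \mathsf n(G)^2:=\sum_U\|g_U\|_\infty^2 .$$
To see this, group the terms by their largest index, apply the martingale inequality $\|\sum d_k\|_p^2\le(p-1)\sum\|d_k\|_p^2$ of [19], and repeat conditionally on that coordinate. Take $p=N^{0.03}$, which dominates $N\alpha^2T$. Markov's inequality and (13) show that $|G|\le eN^{0.045}\,\mathsf n(G)$ w.o.p. under $\mathbb P$.

The quantities in (11) are such sums, with $\mathsf n$ at most $C|a|$, $C|a|/\sqrt N$ and $C/N$ respectively. For (12), expand
$$\mathsf B(A_t,\xi_{t'})=\frac1N\sum_{i,j,k}\mathsf B_{ij}J_{ik}\int\varrho^i_{t-v}(X^i_v)\,\xi^k_{v-\tau_{ik}}\,\xi^j_{t'}\,dv .$$
Both matrices have zero diagonal, so $i\notin\{j,k\}$. The terms with $j\ne k$ have $\mathsf n\le C|\mathsf B|/\sqrt N$. When $j=k$, split $\xi^j\xi^j$ into its centered part and its mean. The centered part has $\mathsf n\le C|\mathsf B|/N$. The mean gives a sum over $i$ of terms bounded by $CN^{-1}\sum_j|\mathsf B_{ij}|$, so again $\mathsf n\le C|\mathsf B|/\sqrt N$. This proves the claim.

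**Proposition 6.** *W.o.p., $\|H_t-\bar h(t)\|_\infty\le\alpha$ for all $t\le\zeta+N^{1/2}$.*

*Proof.* Let $t\ge0$ belong to a grid of mesh $N^{-2}$, and take $t_0=t-4T$. Insert (9) in (7) and use (10)–(11). W.o.p. on $\{t\le\theta\}$,
$$\|H_t-\bar h(t)\|_\infty\le C(TN^{-1/2}+\vartheta/N)\le\alpha/2 .$$
Between grid points this difference changes by $O(N^{-2/3})$. It therefore cannot reach $\alpha$. ∎

**Proposition 7.** *Let $t_0\ge0$ and $t,t'\in[t_0+3T,t_0+4T]$. W.o.p. on $\{t_0\le\zeta+N^{1/4}\}$,*
$$\big\|\mathbb E[\xi_t\mid\mathcal F_{t_0}]\big\|_2\le\frac{C\vartheta}N,\qquad\Big\|\Big(N\,\mathbb E[\xi^i_t\xi^j_{t'}\mid\mathcal F_{t_0}]-\mathcal C_{t-t'}[J](i,j)\Big)_{i\ne j}\Big\|_2\le N^{-1/3}.$$

*Proof.* By Proposition 6 the window estimates apply. Write $\xi=Y+A+\mathsf r$. By (9) and (11), $|\mathsf r|\le C\vartheta/\sqrt N$. The process $Y$ is conditionally centered. The first assertion follows from (11), with $a$ pointing along the conditional mean of $\xi_t$.

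Let $|\mathsf B|=1$, and use primes for values at $t'$. We have
$$\mathsf B(\xi,\xi')-\mathsf B(Y,Y')=\mathsf B(A+\mathsf r,\xi')+\mathsf B(\xi,A'+\mathsf r')-\mathsf B(A+\mathsf r,A'+\mathsf r').$$
Apply (11) to the rows and columns of $\mathsf B$. This shows that the linear forms $\mathsf B(\cdot,\xi')$ and $\mathsf B(\xi,\cdot)$ have Euclidean norm at most $\vartheta$, and that $\mathsf B(\cdot,A')$ has norm at most $\vartheta/\sqrt N$. Also $|A|\le\vartheta$. Together with (12), this bounds the right side by $C\vartheta^2/\sqrt N$. We may choose $\mathsf B$ to be any $\mathcal F_{t_0}$-measurable matrix. Hence the conditional expectations of $\xi\xi'^{\mathsf T}$ and $YY'^{\mathsf T}$ agree off the diagonal up to $C\vartheta^2/\sqrt N$ in Frobenius norm.

For $i\ne j$ the stochastic integrals $M^i$ and $M^j$ are orthogonal. For $i=j$, use Itô's isometry and apply (8) to $\phi=\nabla P^i_aS\cdot\nabla P^i_bS$. By (5), for $v,v'\ge t_0+2T$,
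$$\mathbb E[M^i_vM^j_{v'}\mid\mathcal F_{t_0}]=\delta_{ij}\big(c_{\bar h_i}(v-v')+O(\alpha)\big).$$
Expanding $Y=M+\mathcal G*M$ gives $N\,\mathbb E[Y^i_tY^j_{t'}\mid\mathcal F_{t_0}]=\mathcal C_{t-t'}[J](i,j)+O(\alpha)$ for $i\ne j$. Finally, $\|N\cdot\|_2$ is the Frobenius norm, and $\vartheta^2/\sqrt N=N^{-0.4}$. ∎

**Lemma 8.** *Fix $n$ and let $t_0\ge0$. W.o.p. on $\{t_0\le\zeta+N^{1/4}\}$, the conditional law given $\mathcal F_{t_0}$ of any $n$ neurons on $[t_0+T,t_0+\ell]$ is within $C\alpha\sqrt\ell$, in total variation, of the law of independent stationary neurons with inputs $\bar h_i(t_0)$.*

*Proof.* Use Girsanov's theorem to remove the drift $u$, stopped at $\theta$, from these $n$ neurons only. The relative entropy is at most $C\alpha^2\ell$. Conclude with Pinsker's inequality, Proposition 6 and Lemma 1(a). ∎

### 3.2. Proof of Theorem 5

Put $t_n=n\ell$, $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_{t_n}]$ and $\Xi_n=\int_{t_{n-1}}^{t_n}F(t)\,dt$, where $n$ now indexes blocks of time. We consider the $n\ge2$ with $t_{n-2}\le\zeta$. Diagonal entries are omitted throughout. Let $D[J]=\int\mathcal C_v[J]\,L(dv)$.

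For any constants $\bar m_i$ when $\mu$ has mass zero, and for $\bar m_i=0$ in an odd network,
$$F_{ij}(t)=\int\big(S^i_{t-a}-\bar m_i\big)\big(S^j_{t-b}-\bar m_j\big)\,d\mu+\bar m_j\int S^i_{t-a}\,d\mu+\bar m_i\int S^j_{t-b}\,d\mu,\tag{14}$$
where $S^i_t=S(X^i_t)$. The last two terms vanish in an odd network. If $\mu$ has mass zero, they integrate over a block to bounded boundary terms. For instance,
$$\int_{t_{n-1}}^{t_n}\!\int S^i_{t-a}\,d\mu\,dt=\int\!\!\int_0^a\big(S^i_{t_{n-1}-v}-S^i_{t_n-v}\big)\,dv\,d\mu.\tag{15}$$

*Step 1: the noise.* Discard the first $2T$ time units of the block and apply Lemma 8, noting that $\ell^{5/2}\alpha\to0$. For independent stationary neurons, use (14) with $\bar m_i$ equal to their means. A product of centered factors has mean zero if some index occurs only once. We obtain
$$\mathbb E_{n-1}\Xi^{ij}_n=O(T),\qquad\mathbb E_{n-1}\big[\Xi^{ij}_n\Xi^{kl}_n\big]=\ell\,\Sigma^{ij,kl}+O(T\sqrt\ell).\tag{16}$$
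Here $\Sigma^{ij,ij}=\frac12(\Sigma_++\Sigma_-)$ and $\Sigma^{ij,ji}=\frac12(\Sigma_+-\Sigma_-)$, evaluated at $(\bar h_i,\bar h_j)(t_{n-1})$. All other entries are zero.

*Step 2: the drift.* We claim that
$$\Big\|\frac N\ell\,\mathbb E_{n-2}\Xi_n-D[J(t_{n-2})]\Big\|_2\le N^{-c}.\tag{17}$$
Use (14) with $\bar m=m(\bar h(t_{n-2}))$. In the first term, condition on $\mathcal F_{t-4T}$ and apply Proposition 7. The centering in that proposition differs from $\bar m$ by $O(\varepsilon\ell)$. After multiplication by $N$, this contributes $O(N(\varepsilon\ell\vartheta/N+\varepsilon^2\ell^2))$, which is $O(N^{-c})$. Also $D[J(t-4T)]=D[J(t_{n-2})]+O(\varepsilon\ell)$.

For the other two terms, use (15) and the first assertion of Proposition 7. The conditional expectation of (15) has norm at most
$$C\vartheta/N+C\varepsilon T+C\,\mathbb E_{n-2}\|J(t_n)-J(t_{n-1})\|_2\le C\big(\vartheta/N+\varepsilon\sqrt\ell\big),$$
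where the last bound uses (16). Multiplied by $N/\ell$, this is $O(N^{-c})$. This proves (17).

*Step 3: a comparison process.* Decompose
$$\Xi_n=\mathbb E_{n-2}\Xi_n+(\mathbb E_{n-1}-\mathbb E_{n-2})\Xi_n+\Delta_n,\qquad\Delta_n=\Xi_n-\mathbb E_{n-1}\Xi_n .$$
There are $O(N/(\varepsilon\ell))$ blocks. By (16), $\varepsilon$ times the sum of the middle terms is a martingale whose entries have variance $O(N\varepsilon T^2/\ell)\to0$. Let $\mathcal M_s=\varepsilon\sum_{t_n\le t(s)}\Delta_n$. For $t\le\zeta$, (17) gives
$$K_{ij}(t)=k_0(r_i,r_j)+\int_0^{s(t)}\big(D[J]_{ij}+\beta(r_i,r_j,K_{ij})\big)\,ds+\mathcal M^{ij}_{s(t)}+o(1).\tag{18}$$
The integrand is evaluated at $t(s)$. The supremum in time of the $\|\cdot\|_2$ norm of the error tends to zero in mean square.

The covariance of $\mathcal M$ involves $\bar h$, which is not yet known to converge. We correct for this by multiplying the $(i,j)$ entries of the symmetric and antisymmetric parts of $\Delta_n$ by
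$$\big(\Sigma_\pm(h_s(r_i),h_s(r_j))\,/\,\Sigma_\pm(\bar h_i,\bar h_j)\big)^{1/2},$$
evaluated at $t_{n-1}$, with the convention $0/0=1$. By Lemma 1(c), these factors equal $1+O(|\bar h_i-h_s(r_i)|+|\bar h_j-h_s(r_j)|)$. After the last block, continue with independent bounded centered increments having the covariance prescribed by $h_s$. Call the resulting martingale $\tilde{\mathcal M}$.

Let $\tilde K$ solve the first two lines of (4), pair by pair, with the deterministic drifts $D_s+\beta$ and with $\tilde{\mathcal M}$ as noise. Put $\tilde J=\Phi(\tilde K)$.

The jumps of $\tilde{\mathcal M}$ are $O(\varepsilon\ell)\to0$. By (16), the predictable covariations of finitely many entries converge to those of independent copies of the noise in (4). The martingale central limit theorem [10, Theorem 7.1.4] gives convergence of these entries in law. The solution of the equation is a Lipschitz function of its noise, so (ii) holds for $\tilde K$.

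Our constructions commute with permutations of the neurons, provided we set $\zeta=0$ when the conclusions of Lemma 4 fail. Put $\mathsf d=\tilde J_s-w_s$. The fourth power of an operator norm is bounded by a count of four-cycles, so exchangeability gives
$$\mathbb E\|\mathsf d\|_{\rm op}^4\le\mathbb E[\mathsf d_{12}\mathsf d_{32}\mathsf d_{34}\mathsf d_{14}]+O(1/N)\longrightarrow0 .$$
Indeed, in the limit the four factors are independent and centered given the locations. The expected squared modulus of continuity of $s\mapsto\tilde J_s$ in $\|\cdot\|_2$ is at most that of $\tilde J_{12}$, which is tight with continuous limit. Therefore
$$\sup_{s\le s_1}\|\tilde J_s-w_s\|_{\rm op}\to0\quad\text{in probability}.\tag{19}$$

*Step 4: conclusion.* For $t\le\zeta$ and $s=s(t)$, Lemma 4 and (19) give
$$\|\bar h(t)-h_s\|_2+\big\|D[J(t)]-\big(D_s(r_i,r_j;\tilde J_{ij},\tilde J_{ji})\big)_{ij}\big\|_2\le C\|K(t)-\tilde K_s\|_2+o(1).$$
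The last term is bounded and tends to zero in probability, uniformly in $s$. By Doob's inequality, the expected supremum of $\|\mathcal M-\tilde{\mathcal M}\|_2^2$ up to $\zeta\wedge t(s)$ is at most $CN\varepsilon\,\mathbb E\int\|\bar h-h\|_2^2\,ds+o(1)$, where the integral runs over the same range. Subtract the equation for $\tilde K$ from (18). The function
$$\Upsilon(s)=\mathbb E\sup_{t\le\zeta\wedge t(s)}\|K(t)-\tilde K_{s(t)}\|_2^2$$
then satisfies $\Upsilon(s)\le C\int_0^s\Upsilon+o(1)$. Gronwall's lemma gives $\Upsilon(s_1)\to0$.

With (19), this shows that $\zeta=t(s_1)$ with probability tending to one, and proves the first part of (i). If $\eta=0$, then $\tilde{\mathcal M}\to0$ in mean square, which gives the second part. The same Gronwall argument applies to $\mathbb E\|\cdot\|_2^2$ with the supremum in time taken entry by entry, since Doob's inequality and all the error bounds above hold in that form. Exchangeability then transfers (ii) from $\tilde K$ to $K$. Finally, (iii) follows from Lemma 8, Proposition 7, Lemma 4(b) and exchangeability. ∎

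## 4. Plastic neural fields in action

### 4.1. Antisymmetric STDP orients the network

Take a homogeneous network with constant delay and $\beta=k_0=0$. Let $L\ne0$ be antisymmetric, and let $\Phi=w_0+\varphi$ with $\varphi$ odd and strictly increasing. Then $\mathcal C_v$ is even in $v$, and $\Sigma_+=0$. Put $p=\int g_v\,L(dv)$. Equation (4) is solved by $w_s\equiv w_0$, $\bar K'=-\bar K$ and
$$d\bar K_s=2p\,\varphi(\bar K_s)\,ds+\sqrt{\eta\Sigma_-/2}\,dB_s .$$
Thus $s^*=\infty$. If $p>0$ and $\eta>0$, then $\bar K_s\to\pm\infty$ with equal probabilities. In the limit, each reciprocal pair saturates in one direction, independently of the other pairs. This is a rigorous form of the elimination of short loops by STDP [16]. Without the term $D_s$, $\bar K$ would be a Brownian motion and no direction would persist.

### 4.2. Hebbian learning breaks the propagation of chaos

Consider the firing-rate network
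$$dX^i_t=\Big(-X^i_t+\frac1N\sum_{j\ne i}\Phi(K_{ij})S(X^j_t)\Big)dt+\sigma\,dW^i_t,\qquad\dot K_{ij}=\varepsilon\,S(X^i_t)S(X^j_t).\tag{20}$$
Assume that $S$ satisfies (H1) and is odd, strictly increasing and concave on $\mathbb R_+$. Assume that $\Phi$ is $C^1$ with $0<\Phi'\le C$, and has finite limits $J_\pm$ at $\pm\infty$. Let $\mathcal N_h$ be the Gaussian law with mean $h$ and variance $\sigma^2/2$, so that $m(h)=\mathcal N_h(S)$. Put $\chi=m'(0)$.

Start from $K_{ij}=k_0$ and independent neurons of law $\mathcal N_0$, and suppose that
$$0<\chi J_-<\chi\Phi(k_0)<1<\chi J_+ .$$
The function $m$ is odd and strictly concave on $\mathbb R_+$, so $h=J_+m(h)$ has a unique positive solution $h_*$. Define $k_c$ by $\chi\Phi(k_c)=1$, and set
$$\mathcal D(g)=\frac{g(2-g)}{1-g}\int_0^\infty e^{-(1-g)v}c_0(v)\,dv,\qquad s^*=\int_{k_0}^{k_c}\frac{dk}{\mathcal D(\chi\Phi(k))}<\infty .$$
Here $c_0>0$, as its Hermite expansion shows.

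**Theorem 9.** *Assume (H4) with $\eta=0$. For every $n$, the law of $(X^1,\dots,X^n)$ at time $Ns/\varepsilon$ converges to*
$$\mathcal N_0^{\otimes n}\quad\text{if }s<s^*,\qquad\qquad\tfrac12\mathcal N_{h_*}^{\otimes n}+\tfrac12\mathcal N_{-h_*}^{\otimes n}\quad\text{if }s>s^* .$$
*For $0<s<s^*$, $N$ times the conditional covariance in Theorem 5(iii), with $v=0$, converges to a limit of order $(s^*-s)^{-1/2}$ as $s\uparrow s^*$. For $s>s^*$, $\operatorname{Cov}(X^1,X^2)\to h_*^2$.*

*Proof.* The network is odd. For a constant kernel $w$, put $g=\chi w$. Then $\mathcal K_v=ge^{-v}$ and $\mathcal G_v=ge^{-(1-g)v}$. Stability means $g<1$, and (3) gives $\mathcal C_0=\mathcal D(g)$. So (4) reduces to $\dot k=\mathcal D(\chi\Phi(k))$, with maximal time $s^*$, and $1-g$ is of order $(s^*-s)^{1/2}$. Theorem 5 gives the assertions for $s<s^*$.

Now fix $s>s^*$ and a small $\gamma>0$. Constants $C,c$ do not depend on $\gamma$, and $o(1)$ refers to $N\to\infty$ with $\gamma$ fixed. Write $X=U+x$, where the $U^i$ are the independent stationary Ornstein–Uhlenbeck processes with $U_0=X_0$. Then
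$$\dot x=-x+JS(U+x),\qquad\|x\|_\infty\le C .$$
Let $\langle\cdot\rangle$ denote the average over neurons, and put $y=\langle x\rangle$ and $x^\perp=x-y$.

*Step 0: laws of large numbers.* For $a\in\{0,\gamma\}$, let $\psi=\int_0^\infty e^{-av}P^0_vS\,dv$. This function is odd, $0<\psi'\le C$, and the Ornstein–Uhlenbeck generator maps it to $a\psi-S$. By concentration on a grid, the following hold w.o.p. for all $t\le t(s)$:
$$\|U\|_\infty+\sqrt N|\langle\psi(U)\rangle|\le CT,\qquad\langle\psi'(U)^2\rangle\ge c,\qquad\sup_{|y'|\le C}|\langle S'(U+y')\rangle-m'(y')|\le N^{-1/3}.$$
We also have, w.o.p. for $T\le t\le t(s)$ and in the supremum norm,
$$\dot x=-x+Jm(x)+O(N^{-1/10}).\tag{21}$$
Indeed, $x_t=J(t-T)z+O(\varepsilon T+e^{-T})$ for some vector $z$ with $\|z\|_\infty\le C$. The matrix $J(t-T)$ has at most $CN^{1/5}$ singular values above $N^{-1/10}$. So the possible vectors $J(t-T)z$ have an $\mathcal F_{t-T}$-measurable $CN^{-1/10}$-net in $\|\cdot\|_2$, of cardinality $\exp(CN^{1/5}\log N)$. Given $\mathcal F_{t-T}$, the $U^i_t$ are independent and have law $\mathcal N_0$ up to a negligible error. For a point $x'$ of the net, Hoeffding's inequality bounds each coordinate of $J(t-T)(S(U_t+x')-m(x'))$ by $CN^{-1/10}$, except with probability $\exp(-cN^{4/5})$. A union bound proves (21).

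*Step 1: a Lyapunov inequality.* Let $a\in\{0,\gamma\}$, $w=(1+a)/\chi$ and $\mathsf E=J-w$. Let $[t',t'']$ be an interval between stopping times on which $\|\mathsf E\|_2\le\mathsf e$, where $\mathsf e$ is small and independent of $N$. Put
$$Y=\sqrt N\,y,\quad Y^\perp=\sqrt N\|x^\perp\|_2,\quad G=\sqrt N\,w\langle\psi(U)\rangle,\quad Z=Y+G,\quad\nu=\sqrt N\|\mathsf ES(U)\|_2 .$$
Since $\dot x=-x+w\langle S(X)\rangle+\mathsf ES(X)$,
$$\dot Y^\perp\le-\tfrac12Y^\perp+\nu+C\mathsf e|Y|.\tag{22}$$
Step 0 gives $\langle S(X)\rangle=\langle S(U)\rangle+\chi y+O(|y|^3+N^{-1/3}|y|+\|x^\perp\|_2)$. The corrector $G$ cancels the term $\langle S(U)\rangle$, and Itô's formula yields
$$dZ=aZ\,dt+O\big(\nu+Y^\perp+(\mathsf e+y^2)|Y|\big)dt+d\mathsf M,$$
where $\mathsf M$ is a martingale whose quadratic variation grows at a rate between $c$ and $C$.

For a fixed $b\ge1$, apply Itô's formula to $\sqrt{b^2+Z^2}-C_1Y^\perp$. Choose $C_1$ large, so that (22) absorbs the term $Y^\perp$. This function is $O(\sqrt N)$, so optional stopping gives
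$$\mathbb E\int_{t'}^{t''}\Big(\frac{aZ^2}{(b^2+Z^2)^{1/2}}+\frac{b^2}{(b^2+Z^2)^{3/2}}\Big)dt\le C\sqrt N+C\,\mathbb E\int_{t'}^{t''}\big(\nu+(\mathsf e+y^2)|Y|\big)dt.\tag{23}$$

Next, $\mathbb E[\nu_t^2\mid\mathcal F_{t-T}]\le C\|\mathsf E_{t-T}\|_2^2+o(1)$ and $\mathbb E[G_t^2\mid\mathcal F_{t-T}]\le C$. The event $\{t'\le t-T\le t''\}$ belongs to $\mathcal F_{t-T}$. Treating the first $T$ time units separately, we get for $p=1,2$
$$\mathbb E\int_{t'}^{t''}\big(\nu^p+(\mathsf e|G|)^p\big)dt\le C\mathsf e^p\,\mathbb E(t''-t')+CTN^{p/2}.\tag{24}$$

*Step 2: the weights cross the critical value and stay homogeneous.* Choose $s_1<s^*$ with $\chi\Phi(k(s_1))=1-\gamma$. Put
$$t_1=t(s_1),\qquad t_*=t(\gamma^{3/2}),\qquad\hat k_t=k(s_1)+\varepsilon\int_{t_1}^tm(y)^2 .$$
By Theorem 5(i), $\|K(t_1)-\hat k_{t_1}\|_2\to0$ in probability. Let $t_2$ be the first time after $t_1$ at which one of the following occurs:

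- (A) $\chi\Phi(\hat k_t)=1+\gamma$;
- (B) $\|K(t)-\hat k_t\|_2\ge\gamma^{9/8}$;
- (C) $t=t_1+t_*$.

We show that (B) and (C) together have probability at most $C\gamma^{1/2}+o(1)$.

On $[t_1,t_2]$, Step 1 applies with $a=0$ and $\mathsf e=C\gamma$. Since $|m(y)|\ge c|y|$,
$$\varepsilon\int_{t_1}^{t_2}y^2\le C\gamma.\tag{25}$$
By (22), (24) and (25), the expectation of $\varepsilon\int_{t_1}^{t_2}\|x^\perp\|_2^2$ is at most $C\gamma^3+o(1)$. So this integral is at most $\gamma^2$, except with probability $C\gamma+o(1)$.

To treat (B), define the centered vectors $p_t(y')=S(U_t+y')-m(y')$. Put $p=p_t(y_t)$ and $p^0=p_t(0)$. We claim that, with probability tending to one,
$$\int_{t_1}^{t_1+t_*}\big[(\mathbf a\cdot p)^2+(\mathbf a\cdot p^0)^2\big]dt\le Ct_*|\mathbf a|^2\quad\text{for all }\mathbf a\in\mathbb R^N.\tag{26}$$
For fixed $y'$, the array $\int p_t(y')p_t(y')^{\mathsf T}dt$ has diagonal entries $O(t_*)$. Its off-diagonal part has mean square Frobenius norm $O(N^2t_*)$, which is $o(t_*^2)$ because $N\varepsilon\to0$. The same holds for $\partial_{y'}p_t(y')$. Now (26) follows from the Sobolev inequality $\sup\phi^2\le C\int(\phi^2+\phi'^2)$ in the variable $y'$.

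By (26) and Cauchy–Schwarz, any vector-valued process $q$ satisfies
$$\Big\|\varepsilon\int_{t_1}^{t_2}pq^{\mathsf T}\Big\|_2\le C\gamma^{3/4}\Big(\varepsilon\int_{t_1}^{t_2}\|q\|_2^2\Big)^{1/2},\tag{27}$$
and likewise with $p^0$ in place of $p$. Write $S(X)=p+q$. Then $\|q-m(y)\|_2\le C\|x^\perp\|_2$ and $\|p-p^0\|_2\le C|y|$, and
$$S(X)S(X)^{\mathsf T}-m(y)^2=p^0p^{0\mathsf T}+\big[(p-p^0)p^{0\mathsf T}+p(p-p^0)^{\mathsf T}+pq^{\mathsf T}+qp^{\mathsf T}\big]+\big[qq^{\mathsf T}-m(y)^2\big].$$
Integrate this identity against $\varepsilon\,dt$, off the diagonal.

- The first term contributes $o(1)$, uniformly in the upper limit. Indeed, the Poisson equation for $(U^i,U^j)$ and Doob's inequality bound the second moment of each entry by $C\varepsilon^2t_*\to0$.
- The first bracket contributes at most $C\gamma^{5/4}$, by (25) and (27).
- The second bracket contributes at most $C\varepsilon\int\|x\|_2\|x^\perp\|_2\le C\gamma^{3/2}$.

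The total is less than $\gamma^{9/8}$. Hence $\mathbb P(\mathrm B)\le C\gamma+o(1)$.

To treat (C), take $b=\gamma^{-1/4}$. By (25), $\int_{t_1}^{t_2}Y^2\le Cb^2t_*$. Except with probability $C\gamma^{1/2}$, the same bound holds for $G$, and hence for $Z$. If this is so and (C) occurs, Jensen's inequality shows that the integral on the left of (23) is at least $ct_*/b$. On the other hand, $y^2|Y|\le CY^2/\sqrt N$, so by (24) the right side of (23) is at most $C\gamma bt_*+o(t_*)$. Thus
$$\mathbb P(\mathrm C)\le C\gamma^{1/2}+C\gamma b^2+o(1)\le C\gamma^{1/2}+o(1).$$
From now on we work on the event that (A) occurs and (B) does not.

*Step 3: the activity becomes macroscopic.* During a time $2N^{3/4}$ after $t_2$, the weights move by $o(1)$. So Step 1 applies there with $a=\gamma$ and $\mathsf e=C\gamma^{9/8}$. Let $t_3$ be the first time after $t_2+T$ at which $|y|\ge\gamma$, or $t_2+N^{3/4}$ if that is smaller.

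Apply (23) on $[t_2+T,t_3]$ with $b=1$. The integrand on the left is at least $c\gamma(1+|Z|)$. The one on the right is at most $C(\nu+\mathsf e|G|+\mathsf e|Z|)$. Since $\mathsf e\ll\gamma$, (24) gives $\mathbb E(t_3-t_2)\le C_\gamma T\sqrt N$. Hence $|y_{t_3}|\ge\gamma$ with probability tending to one. By symmetry we may suppose that $y_{t_3}\ge\gamma$. Moreover, (22) and the bound $\nu\le C\mathsf e\sqrt N$ give $\|x^\perp\|_2\le C\gamma^{9/8}$ on $[t_3,t_3+T]$.

*Step 4: the network is trapped.* On $[t_3,t_3+T]$, (21) gives $\dot y\ge-y+wm(y)-C\gamma^{9/8}$. Also $wm(y)\ge y$ on $[0,\gamma]$. Therefore $y\ge\gamma/2$ up to the time $t_4=t_3+c\gamma^{-1/8}$. During this period every coordinate of $Jm(x)$ is at least $\frac12J_-m(y)-C\|x^\perp\|_2\ge c\gamma$. It follows that $\min_ix_i(t_4)\ge c\gamma$.

The matrix $J(t_4)$ is symmetric. Its Perron eigenvalue is at least its mean entry, hence at least $(1+\gamma/2)/\chi$. Its Perron vector $\mathsf v$, normalized by $\langle\mathsf v\rangle=1$, has entries in $[c,C]$, because $J_-\le J_{ij}\le J_+$ off the diagonal. So for a small constant $c_1$, the vector $\underline x=c_1\gamma\mathsf v$ satisfies, coordinatewise,
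$$\underline x<x(t_4),\qquad J(t_4)\,m(\underline x)\ge(1+\gamma/4)\,\underline x.\tag{28}$$

Let $t_5$ be the first time after $t_4$ at which some $K_{ij}$ has fallen to $K_{ij}(t_4)-N^{-1/4}$. Up to $t_5\wedge t(s)$ we have $x\ge\underline x$. Indeed, at a first contact in coordinate $i$, (21) and (28) would give $\dot x_i\ge\gamma\underline x_i/4-o(1)>0$.

Let $T'=c'\log N$ with $c'$ small. Let $\tilde x$ solve $\dot{\tilde x}=-\tilde x+J(t-T')m(\tilde x)$, starting from $x$ at time $t-T'$. By (21) and Gronwall's lemma, $\|x_t-\tilde x_t\|_\infty\le N^{-1/20}$ w.o.p. If $t_4\le t-T'\le t_5$, the contact argument also gives $\tilde x\ge\underline x$. Since $\tilde x$ is $\mathcal F_{t-T'}$-measurable,
$$\mathbb E[F_{ij}(t)\mid\mathcal F_{t-T'}]=m(\tilde x^i_t)\,m(\tilde x^j_t)+o(1)\ge c\gamma^2 .$$
Apply Azuma's inequality separately to the even and odd blocks of length $T'$, and take a union bound over the endpoints. W.o.p., for all $i\ne j$ and $t_4\le t\le t_5\wedge t(s)$,
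$$K_{ij}(t)-K_{ij}(t_4)\ge\varepsilon\big(c\gamma^2(t-t_4)-CT^2\sqrt{1+t-t_4}\big).$$
The right side is at least $-C_\gamma\varepsilon T^4$. Hence $t_5>t(s)$.

Take $\gamma^{3/2}<(s-s^*)/2$. By time $t(s)-2T$, every $K_{ij}$ has then increased by at least $c_{\gamma,s}N$. Since $\|K(t_4)\|_2\le C$, only a bounded number of entries of $K(t_4)$ lie below $-c_{\gamma,s}N/2$. So (21) becomes
$$\dot x=-x+J_+\langle m(x)\rangle+o(1)\qquad\text{on }[t(s)-2T,t(s)],$$
with $x\ge c\gamma$. Comparing $\min_ix_i$ and $\max_ix_i$ with the scalar equation $\dot y=-y+J_+m(y)$ gives $\|x_{t(s)}-h_*\|_\infty\to0$.

Let $\varsigma$ be the sign of $y$ at time $t(s)-T$. Letting $N\to\infty$ and then $\gamma\to0$, we have proved that $\|x_{t(s)}-\varsigma h_*\|_\infty\to0$ in probability. The sign $\varsigma$ is symmetric because the network is odd. It is $\mathcal F_{t(s)-T}$-measurable, so it is asymptotically independent of $(U^1,\dots,U^n)_{t(s)}$. This gives the mixture. The covariance converges because $x$ is bounded and $U$ is Gaussian. ∎

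## 5. Discussion

On the learning time scale, the mean-field limit is not a closed description of the network. The neurons remain asymptotically independent until $s^*$, but their law is determined by the accumulated effect of correlations of order $1/N$. Slower learning does not reduce this effect. It removes the noise in (4) and leaves the drift unchanged.

Theorem 9 establishes both parts of the scenario proposed in [22]. Weak correlations grow without bound on the scale $1/N$, and then become macroscopic. The transition is produced by the correlations themselves, since $F_{ij}$ has mean zero under the initial product law.

Several questions remain open. We pass through the instability only for the model (20) with $\eta=0$. The same problem arises at the Turing–Hopf bifurcations caused by delays, where one expects learned oscillations with a random phase. We have not determined the size of the correlations at $s=s^*$. Finally, our proofs use nondegenerate noise and additive currents, and do not cover neurons with threshold and reset.

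## Appendix: Estimates on a single neuron

*Proof of Lemma 1.* (a) We use the following result of Eberle [7, Theorem 1 and Corollary 2]. Consider a diffusion with constant nondegenerate noise and a Lipschitz drift that is strictly contracting at large distances, as in (H1). Its semigroup satisfies $W_1(\nu P_v,\nu'P_v)\le Ce^{-\kappa v}W_1(\nu,\nu')$. The constants depend on the drift only through its increments, so here they do not depend on $h$. This gives the gradient bound, the existence and uniqueness of $\pi_h$, and the bound in $W_1$.

For $v\le1$, the bound on $\nabla^2P^h_vS$ follows by differentiating the stochastic flow. The Bismut–Elworthy–Li formula [9] gives
$$\|\nabla P^h_1\phi\|_\infty\le C\|\phi\|_\infty,\qquad\|\nabla^2P_1^h\phi\|_\infty\le C\|\nabla\phi\|_\infty .$$
Writing $P_v=P_1P_{v-1}$ gives the second derivative bound for $v\ge1$. Writing $P_v=P_{v-1}P_1$ gives the total variation bound.

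(b) Apply (8) with $u=0$ to the stationary neuron and let $t_0\to-\infty$. Itô's isometry gives (5). Duhamel's formula reads
$$P^h_v\phi-P^{h'}_v\phi=(h-h')\int_0^vP^{h'}_{v-a}\big(\mathbf e\cdot\nabla P^h_a\phi\big)\,da .$$
By (a), it implies $\|\nabla(P^h_v-P^{h'}_v)S\|_\infty\le C|h-h'|\,ve^{-\kappa v}$. Letting $v\to\infty$, it also gives $|\pi_h(\phi)-\pi_{h'}(\phi)|\le C|h-h'|\,\|\nabla\phi\|_\infty$ and $m'(h)=\int R_h$. Insert these bounds in the definition of $R_h$ and in (5), and decrease $\kappa$.

(c) The Lipschitz property follows from (b). With hats now denoting Fourier transforms,
$$\Sigma_+=\frac1\pi\int(\operatorname{Re}\hat L)^2\,\hat c_h\hat c_{h'}\,d\omega,\qquad\Sigma_-=\frac1\pi\int(\operatorname{Im}\hat L)^2\,\hat c_h\hat c_{h'}\,d\omega .$$
The function $\hat c_h$ is nonnegative and real analytic. It is not identically zero, because $S$ is nonconstant and $\pi_h$ has full support. So it is positive almost everywhere. Hence $\Sigma_+$ vanishes at some point only if $\operatorname{Re}\hat L\equiv0$, and $\Sigma_-$ only if $\operatorname{Im}\hat L\equiv0$. ∎

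## References

[1] Z. Agathe-Nerine. Long-term stability of interacting Hawkes processes on random graphs. arXiv:2207.13942.

[2] D. Avitabile and J. MacLaurin. McKean–Vlasov equations for large networks of neurons with adaptive asymmetric edges. arXiv:2606.21394.

[3] A. N. Burkitt, M. Gilson and J. L. van Hemmen. Spike-timing-dependent plasticity for neurons with recurrent connections. *Biol. Cybern.* 96 (2007), 533–546.

[4] J. Cabrera-Nyst and D. Poyato. Mean field limit of non-exchangeable interacting diffusions on co-evolutionary networks. arXiv:2606.21556.

[5] Q. Cormier. On the stability of the invariant probability measures of McKean–Vlasov equations. arXiv:2201.11612.

[6] F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973.

[7] A. Eberle. Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* 166 (2016), 851–886.

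[8] A. S. Ecker et al. Decorrelated neuronal firing in cortical microcircuits. *Science* 327 (2010), 584–587.

[9] K. D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups. *J. Funct. Anal.* 125 (1994), 252–286.

[10] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.

[11] M. Galtier and G. Wainrib. Multiscale analysis of slow-fast neuronal learning models with noise. *J. Math. Neurosci.* 2 (2012), 13.

[12] M. A. Gkogkas, C. Kuehn and C. Xu. Mean field limits of co-evolutionary signed heterogeneous networks. *European J. Appl. Math.* (2025).

[13] P. Helson. A new stochastic STDP rule in a neural network model. arXiv:1706.00364.

[14] P. Helson, E. Tanré and R. Veltz. Mean-field analysis of a neural network with stochastic STDP. arXiv:2510.02545.

[15] R. Kempter, W. Gerstner and J. L. van Hemmen. Hebbian learning and spiking neurons. *Phys. Rev. E* 59 (1999), 4498–4514.

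[16] J. Kozloski and G. A. Cecchi. A theory of loop formation and elimination by spike timing-dependent plasticity. *Front. Neural Circuits* 4 (2010), 7.

[17] G. K. Ocker, A. Litwin-Kumar and B. Doiron. Self-organization of microcircuits in networks of spiking neurons with plastic synapses. *PLoS Comput. Biol.* 11 (2015), e1004458.

[18] N. Ravid Tannenbaum and Y. Burak. Shaping neural circuits by high order synaptic interactions. *PLoS Comput. Biol.* 12 (2016), e1005056.

[19] E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* 22 (2009), 146–163.

[20] P. Robert and G. Vignoud. Averaging principles for Markovian models of plasticity. arXiv:2010.08790.

[21] J. Stubenrauch, N. Auer, R. Kempter and B. Lindner. Stochastic synaptic dynamics under learning. *PRX Life* 4 (2026), 023006.

[22] J. Touboul. Propagation of chaos in neural fields. *Ann. Appl. Probab.* 24 (2014), 1298–1328.

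[23] J. Trousdale, Y. Hu, E. Shea-Brown and K. Josić. Impact of network structure and cellular response on spike time correlations. *PLoS Comput. Biol.* 8 (2012), e1002408.

[24] D. Zhou. Non-exchangeable mean-field theory for adaptive weights: propagation of dissociatedness and graphon sampling lemma. arXiv:2506.13587.
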